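\documentclass{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mc}{\mathcal{M}^{c}}
\newcommand{\Mi}{\mathcal{M}_{\infty}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\Colax}{\mathbf{Colax}}
\newcommand{\HtyAlg}{\mathbf{HtyAlg}}
\newcommand{\Hty}{\mathbf{Hty}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Obj}{\mathbf{Obj}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\emp}{\emptyset}
\DeclareMathOperator*{\colim}{colim}

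\begin{document}

\title{A Comparison Theorem for\\ Homotopy Algebras over Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leinster defined a homotopy algebra for an operad $P$ to be a colax monoidal
functor whose structure maps are equivalences. He proved that homotopy
semigroups carry $A_4$-structures, conjectured that they carry
$A_\infty$-structures, and left the converse open.

We identify the whole homotopy theory. Let $\M$ be any symmetric monoidal model
category with cofibrant unit, and $P$ any operad of sets. Inverting the weak
equivalences between homotopy $P$-algebras in $\M$ gives exactly the
$\infty$-category of $P$-algebras in the sense of Lurie. The tensor product need
not be cartesian, the model structure need not be simplicial or cofibrantly
generated, and the symmetric groups need not act freely on $P$.

For enriched operads we prove monadicity, invariance under weak equivalence of
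operads, and a comparison with strict algebras over a resolution. In particular,
over any commutative ring, homotopy commutative differential graded algebras
have the same homotopy theory as $E_\infty$-algebras.
\end{abstract}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

An algebraic structure can be weakened in two ways. One can replace its operad
by a larger one, as is done for $A_\infty$- and $E_\infty$-algebras. Or one can
keep the operad and replace the tensor powers of the underlying object by
equivalent objects, as Segal did with $\Gamma$-spaces~\cite{Seg}.
Leinster~\cite{Lei} made the second method available for any operad $P$ and any
monoidal category with a class of equivalences. His \emph{homotopy $P$-algebra}
consists of objects $X(0),X(1),\ldots$, on which the operations of $P$ act
strictly, together with coherent equivalences
\[
X(m+n)\longrightarrow X(m)\otimes X(n),\qquad X(0)\longrightarrow I .
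\]

Do the two methods agree? Leinster showed that a homotopy semigroup in based
spaces or chain complexes gives an $A_4$-structure, and that a homotopy algebra
for a non-symmetric operad in a monoidal 2-category gives a weak algebra. He
obtained a converse only in the category of categories
\cite[\S\S3.4, 3.5, 4.3, 4.4]{Lei}. He also suggested that his definition is a
rough approximation to an $\infty$-categorical one, which was not then available.

For cartesian products the comparison is by now well understood. For other
tensor products, Kriz and May~\cite{KM}, Wilson~\cite{Wil} and McClure~\cite{McC}
pass from structures of Leinster's kind to $E_\infty$-algebras, or to strict
algebras over operads with projective symmetric group actions. I know of no
earlier equivalence of homotopy theories in a non-cartesian setting. These
results are discussed further in Chapter~\ref{ch:final}.

We prove that the approximation loses nothing. Let $\M$ be a symmetric monoidal
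model category with cofibrant unit, and $\Mi$ its underlying symmetric monoidal
$\infty$-category. Let $\Hty(P)$ be the $\infty$-category obtained from the
homotopy $P$-algebras with cofibrant values by inverting the weak equivalences.
The main result, Theorem~\ref{thm:main}, is an equivalence
\[
\Hty(P)\;\simeq\;\Alg_P(\Mi)
\]
for every operad $P$ of sets, symmetric or not, with any set of colours. Thus
every coherent algebra has a model of Leinster's kind, and these models have the
correct mapping spaces. The theorem applies to categories, spaces and chain
complexes with exactly the equivalences used in~\cite{Lei}. Enriched operads,
such as the Lie and Gerstenhaber operads, are covered by
Theorems~\ref{thm:monadic}, \ref{thm:change} and~\ref{thm:strict}.

\subsection*{Where the idea comes from}

Colax functors behave like coalgebras. Their colimits are easy, but their limits
are hard to control, and rectifying coalgebras is notoriously delicate. So we use
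only colimits, and for that we need mapping cylinders. The obvious attempt is to
tensor with an interval $J$. This requires a diagonal $J\to J\otimes J$, which in
the symmetric case must be cocommutative. Chain complexes have no such interval.

Two observations get round this. If we forget the operations of $P$, then the
cubes $J^{\otimes n}$ make a cylinder with no diagonal at all. And the functor
which freely puts the operations back is an ordinary Kan extension, so it
respects colax structures. Alternating the two constructions countably often
gives the factorizations we need. The symmetric group actions are made free by a
tensor product with one factor for each non-empty subset of $\{1,\ldots,n\}$;
this too needs no diagonal.

\subsection*{Layout}

Chapter~\ref{ch:prelims} fixes the definitions and states the results on
localization that we quote. Chapter~\ref{ch:fact} constructs the factorization.
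In Chapter~\ref{ch:theory} we use it to show that $\Hty(P)$ is monadic over base
objects, and we compute the monad. The comparisons and examples follow in
Chapter~\ref{ch:compare}. Chapter~\ref{ch:final} discusses the hypotheses and
earlier work, and a glossary comes last.

\chapter{Preliminaries}\label{ch:prelims}

This chapter describes the categories in which we work, recalls Leinster's
definition, and collects some general homotopy theory. Large categories are
localized in a larger universe.

\section{The Environment}\label{sec:env}

Throughout, $\M$ is a \emph{symmetric monoidal model category}: a complete and
cocomplete model category with a closed symmetric monoidal structure satisfying
the pushout-product axiom. We assume that the unit $I$ is cofibrant. The initial
object is $0$, and $\Mc$ is the full subcategory of cofibrant objects. Tensor
products preserve weak equivalences in $\Mc$, so $\Mc$ is a symmetric monoidal
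category with equivalences in the sense of \cite[\S2.1]{Lei}.

\subsubsection*{Examples}
\begin{enumerate}
\item Small categories, with equivalences of categories.
\item Compactly generated spaces, with homotopy equivalences
\cite[Ch.~17]{MP}.
\item Chain complexes over a commutative ring, with chain homotopy equivalences
\cite[Ch.~18]{MP}.
\item Chain complexes with the projective model structure; simplicial sets;
symmetric spectra with the projective stable model structure.
\end{enumerate}
In the first three examples every object is cofibrant, so these are environments
of~\cite{Lei} with no change at all.

\section{Operads and Homotopy Algebras}

Fix a set $K$ of colours. In the \emph{symmetric case}, $\B$ is the groupoid of
finite $K$-coloured sets and colour-preserving bijections. In the
\emph{non-symmetric case} the sets are totally ordered, and all functions between
them are understood to preserve order. We treat the two cases together, and the
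word `symmetric' is to be supplied before `monoidal' in the first.

Disjoint union $+$ makes $\B$ monoidal. We write $G_S$ for the automorphism group
of $S\in\B$, and $\coprod_{[S]}$ for a coproduct over isomorphism classes. A colour
$k$ is identified with a one-element set of that colour.

An operad $P$ in $\M$ has objects of operations $P(S;k)$. \emph{We always assume
that these are cofibrant in $\M$}, but assume nothing about the action of $G_S$ on
them. An operad of sets becomes such an operad on replacing each set by a
coproduct of copies of $I$. The monoidal $\M$-category $\hP$ has the objects of
$\B$ and the cofibrant hom-objects
\[
\hP(R,S)=\coprod_{g\colon R\to S}\ \bigotimes_{s\in S}P(g^{-1}s;s),
\]
where $g$ need not preserve colours. For one colour, $\hP$ is equivalent to the
category of \cite[\S1.6]{Lei}.

Let $\Colax(P)$ be the category of colax monoidal $\M$-functors $\hP\to\M$ and
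monoidal transformations. An object $X$ has actions $\hP(R,S)\otimes X(R)\to X(S)$
and natural, coassociative, counital (and symmetric) maps
\[
\xi_{S,T}\colon X(S+T)\to X(S)\otimes X(T),\qquad \xi_0\colon X(\emp)\to I .
\]
We call a map in $\Colax(P)$ a \emph{weak equivalence} or a \emph{cofibration} if
all its components are such.

\begin{defn}[Leinster]
A \emph{homotopy $P$-algebra} is an $X\in\Colax(P)$ with cofibrant values for which
$\xi_0$ and all the $\xi_{S,T}$ are weak equivalences. These form a full
subcategory $\HtyAlg(P)$. The \emph{base object} of $X$ is the family
$(X(k))_{k\in K}$.
\end{defn}

Two consequences of the two-out-of-three property will be used constantly. If
colax functors with cofibrant values are joined by a weak equivalence, and one is
a homotopy algebra, then so is the other. And a map of homotopy algebras is a weak
equivalence as soon as it is one on base objects.

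Let $\Obj$ be the operad with only identity operations, so that $\Colax(\Obj)$
consists of the colax monoidal functors $\B\to\M$. Restriction gives a functor
$U\colon\Colax(P)\to\Colax(\Obj)$.

\begin{lemma}\label{lem:F}
$\Colax(P)$ has all small colimits, computed pointwise. The functor $U$ has a left
adjoint $F$, with
\begin{equation}\label{eq:F}
FA(S)=\coprod_{[R]}\bigl(\hP(R,S)\otimes A(R)\bigr)_{G_R}.
\end{equation}
In particular $FA(\emp)=A(\emp)$.
\end{lemma}

\begin{proof}
The pointwise colimit $X$ of a diagram $(X_i)$ inherits the actions, since
$\otimes$ preserves colimits in each variable. Its colax structure is induced by
the maps $X_i(S+T)\to X_i(S)\otimes X_i(T)\to X(S)\otimes X(T)$ and
$X_i(\emp)\to I$. The axioms and the universal property can be checked on each
$X_i$.

Formula~\eqref{eq:F} is the left Kan extension along $\B\to\hP$. A function
$R\to S+T$ amounts to a decomposition $R=R_1+R_2$ together with functions $R_1\to S$
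and $R_2\to T$. Hence, naturally in $S,T\in\hP$,
\begin{equation}\label{eq:split}
FA(S+T)\cong\coprod_{[R_1],[R_2]}
\bigl(\hP(R_1,S)\otimes\hP(R_2,T)\otimes A(R_1+R_2)\bigr)_{G_{R_1}\times G_{R_2}} .
\end{equation}
Applying the maps $\xi_{R_1,R_2}$ of $A$ gives $FA(S+T)\to FA(S)\otimes FA(T)$, and we
keep the map $\xi_0$ of $A$. The axioms for $FA$ follow from those for $A$, using the
analogue of~\eqref{eq:split} for three summands. The unit $A\to UFA$ is monoidal by
construction. That the counit $FUX\to X$ is monoidal is exactly the naturality of
$\xi$ for $X$. So the Kan extension adjunction lifts to colax functors.
\end{proof}

\section{Localization}

For a category $\C$ with weak equivalences, $L\C$ is the $\infty$-category obtained
by inverting them. We put
\[
\Mi=L\Mc,\qquad \Hty(P)=L\,\HtyAlg(P),
\]
and write $\gamma\colon\Mc\to\Mi$ for the localization functor.

By a \emph{cofibration category} we mean a category with subcategories of
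cofibrations and weak equivalences, both containing the isomorphisms, such that:
\begin{itemize}
\item weak equivalences have the two-out-of-six property;
\item there is an initial object, and every object is cofibrant;
\item pushouts, small coproducts and transfinite composites of cofibrations exist
and are cofibrations, and likewise for trivial cofibrations;
\item every map is a cofibration followed by a weak equivalence.
\end{itemize}
A functor is \emph{exact} if it preserves cofibrations, trivial cofibrations, the
initial object and the colimits just listed. We quote four facts.

\begin{description}
\item[L1] If $\C$ is a cofibration category then $L\C$ has small colimits, and
exact functors induce colimit-preserving functors \cite[\S7.7]{Cis}; see
also~\cite{Szu}.

\item[L2] In a cofibration category, $\Map_{L\C}(X,Y)\simeq\colim_{Y\to Y'}\C(X,Y')$
naturally in $X$. This is a colimit of spaces, over the category of weak
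equivalences out of $Y$ \cite[\S7.2]{Cis}; see also~\cite{Low}.

\item[L3] $\Mi$ is a cocomplete symmetric monoidal $\infty$-category whose tensor
product preserves colimits in each variable. The functor $\gamma$ is symmetric
monoidal and inverts precisely the weak equivalences. It preserves coproducts,
pushouts along cofibrations and transfinite composites of cofibrations. Moreover
$L((\Mc)^K)\simeq\Mi^K$, and $L((V/\M)^c)\simeq V/\Mi$ for cofibrant $V$
\cite[\S\S7.5--7.7]{Cis}, \cite[\S4.1.7]{HA}.

\item[L4] Call a functor $u\colon\D\to\mathcal{E}$ of $\infty$-categories
\emph{algebraic} if $\D$ has geometric realizations and $u$ preserves them, is
conservative, and has a left adjoint. Such a functor is monadic. Let $u$ and
$u'\colon\D'\to\mathcal{E}$ be algebraic, with left adjoints $\Fr$ and $\Fr'$, and let
$c\colon\D\to\D'$ satisfy $u'c\simeq u$. If the map $\Fr'V\to c\,\Fr V$ transpose to the
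unit is an equivalence for every $V$, then $c$ is an equivalence
\cite[Theorem~4.7.3.5, Corollary~4.7.3.16]{HA}.
\end{description}

\begin{lemma}\label{lem:full}
Let $\C$ be a cofibration category and $\mathcal{S}$ a full subcategory containing
every object weakly equivalent to one of its objects. Then $L\mathcal{S}\to L\C$ is
fully faithful.
\end{lemma}

\begin{proof}
For $Y\in\mathcal{S}$, consider the presheaf $h=\colim_{Y\to Y'}\mathcal{S}(-,Y')$ on
$\mathcal{S}$. By \textbf{L2} it is the restriction of $\Map_{L\C}(-,Y)$, so it inverts
weak equivalences. If $h'$ is any presheaf on $\mathcal{S}$ that inverts weak
equivalences, then $\Map(h,h')\simeq\lim h'(Y')\simeq h'(Y)$: the diagram consists of
equivalences, and the category of weak equivalences out of $Y$ has an initial
object. So $h$, as a presheaf on $L\mathcal{S}$, is represented by $Y$.
\end{proof}

\begin{lemma}\label{lem:interleave}
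Let $X_0\to X_1\to\cdots$ be cofibrations in $\Mc$ over an object $Y\in\Mc$. Suppose
that each $X_n\to X_{n+1}$ factors over $Y$ through some $Z_n\in\Mc$ for which
$Z_n\to Y$ is a weak equivalence. Then $\colim X_n\to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
Both subsequences are cofinal in $X_0\to Z_0\to X_1\to Z_1\to\cdots$. So by \textbf{L3},
$\gamma\colim X_n\simeq\colim\gamma X_n\simeq\colim\gamma Z_n\simeq\gamma Y$.
\end{proof}

\chapter{A Factorization}\label{ch:fact}

Our aim here is to factor a map of colax functors as a cofibration followed by a
weak equivalence. Since~\eqref{eq:F} involves orbits, we begin with free group
actions. We then treat the operad $\Obj$, and finally a general operad.

\section{Free Actions}

We have not assumed that the $G$-objects in $\M$ have a projective model structure,
so we prove the little that we need directly. Let $G$ be a finite group, and write
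$G\cdot V$ for the $G$-object induced from $V\in\M$. A map of $G$-objects is
\emph{free} if it is a transfinite composite of pushouts of maps $G\cdot i$, where
each $i$ is a cofibration. A $G$-object $A$ is \emph{free} if $0\to A$ is.

\begin{lemma}\label{lem:free}\mbox{}
\begin{enumerate}
\item[(a)] A free map is a cofibration in $\M$, induces a cofibration on orbits, and
remains free on restriction to a subgroup.
\item[(b)] The pushout-product of a free map with an equivariant cofibration is
free. In particular, tensoring with a $G$-object that is cofibrant in $\M$ preserves
free maps and free objects. The tensor product of a free $G$-object and a free
$H$-object is a free $(G\times H)$-object.
\item[(c)] If $A$ is a retract of a free $G$-object, then
$(\gamma A)_{hG}\to\gamma(A_G)$ is an equivalence. So a weak equivalence between such
objects induces a weak equivalence on orbits.
\item[(d)] There is a free $G$-object $E$ with an equivariant weak equivalence
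$E\to I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) it suffices to consider the generating maps. Part~(a) is clear for
these. Part~(b) follows from the isomorphisms
\[
(G\cdot i)\mathbin{\square}j\cong G\cdot(i\mathbin{\square}j),\qquad
(G\cdot i)\mathbin{\square}(H\cdot i')\cong(G\times H)\cdot(i\mathbin{\square}i'),
\]
where $j$ is equivariant and $\square$ is the pushout-product.

For (c) we may assume that $A$ is free, and use induction on its cells. Every stage
is cofibrant in $\M$. Replacing $i$ by its pushout along the attaching map, we may
therefore assume that each cell $G\cdot i$ has cofibrant domain. The claim holds for
$G\cdot V$ with $V$ cofibrant, since both sides are $\gamma V$. By (a) and \textbf{L3},
both sides take each cell attachment to a pushout and each limit stage to a colimit
in $\Mi$.

For (d), put $E^0=0$. Given $E^n\to I$, factor it in $\M$ as a cofibration
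$E^n\to Z^n$ followed by a weak equivalence, and put
$E^{n+1}=E^n\amalg_{G\cdot E^n}G\cdot Z^n$. This maps equivariantly to $I$, and
$E^n\to E^{n+1}$ is free and factors through $Z^n$ over $I$. By
Lemma~\ref{lem:interleave} we can take $E=\colim E^n$.
\end{proof}

\section{A Cylinder and a Resolution}

Since $\M$ is symmetric, the pointwise tensor product of two objects of
$\Colax(\Obj)$ is again one. The unit for this product is the constant functor $\one$
with value $I$. We need two more objects.

\paragraph*{The cylinder.} Factor $I\amalg I\to I$ as a cofibration $I\amalg I\to J$
followed by a weak equivalence. Put $\bJ(S)=J^{\otimes S}$. This is a monoidal functor,
with weak equivalences $i_0,i_1\colon\one\to\bJ$ having a common retraction
$\bJ\to\one$. We have $\bJ(\emp)=I$. For $S\neq\emp$ the map
\begin{equation}\label{eq:ends}
(i_0,i_1)\colon I\amalg I\longrightarrow(I\amalg I)^{\otimes S}\longrightarrow J^{\otimes S}
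\end{equation}
is an equivariant cofibration, the first arrow being the inclusion of two of the
$2^{|S|}$ summands.

\paragraph*{The resolution.} For each $n\geq1$, choose $E_n\to I$ as in
Lemma~\ref{lem:free}(d) for the symmetric group $\Sigma_n$. These extend to objects
$E_T\to I$, functorial in bijections of non-empty finite sets $T$. Put
\[
\bE(S)=\bigotimes_{\emp\neq T\subseteq S}E_T .
\]
Define $\bE(S+S')\to\bE(S)\otimes\bE(S')$ by applying $E_T\to I$ to every factor for
which $T$ meets both $S$ and $S'$. This is natural and symmetric. It is counital, with
$\bE(\emp)=I$. It is coassociative because, for three summands, both composites discard
just the factors whose index lies in no single summand. So $\bE\in\Colax(\Obj)$, and
discarding all the factors gives a weak equivalence $\bE\to\one$.

For $A\in\Colax(\Obj)$ with cofibrant values, write
\[
A^\flat=\bE\otimes A,\qquad e_A\colon A^\flat\to A .
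\]
Then $e_A$ is a natural weak equivalence and is invertible at $\emp$. Each $A^\flat(S)$
is a free $G_S$-object. For $S\neq\emp$ this follows from
Lemma~\ref{lem:free}(a),(b), because $E_S$ is a tensor factor; for $S=\emp$ the group
is trivial.

\section{The Factorization}

\begin{lemma}\label{lem:cyl}
Let $f\colon A\to B$ be a map in $\Colax(\Obj)$ which is invertible at $\emp$, where $A$
and $B$ have cofibrant values. Then $f$ factors, functorially, as $A\to Z\to B$, where
$A\to Z$ is invertible at $\emp$, each $A(S)\to Z(S)$ is a free map of $G_S$-objects, and
$Z\to B$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $Z$ be the colimit of
\[
A\xleftarrow{\ e_A\ }A^\flat\xrightarrow{\ i_0\ }\bJ\otimes A^\flat
\xleftarrow{\ i_1\ }A^\flat\xrightarrow{\ f^\flat\ }B^\flat .
\]
The maps $f$, $e_B$ and $\bJ\otimes A^\flat\to A^\flat\to A\to B$ induce $Z\to B$. At $\emp$
all the arrows in the diagram are invertible, which proves everything there.

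Let $S\neq\emp$. The map $A(S)\to A(S)\amalg B^\flat(S)$ is free. The map
$A(S)\amalg B^\flat(S)\to Z(S)$ is a pushout of the tensor product of~\eqref{eq:ends}
with $A^\flat(S)$, so it is free by Lemma~\ref{lem:free}(b).

Finally, $B^\flat(S)$ maps by a trivial cofibration to the mapping cylinder of
$f^\flat_S$. The map from this cylinder to $Z(S)$ is a pushout of $e_A$ along a
cofibration in $\Mc$, so is a weak equivalence. Since $e_B$ is a weak equivalence, so is
$Z(S)\to B(S)$.
\end{proof}

\begin{propn}\label{prop:fact}
Let $f\colon X\to Y$ be a map in $\Colax(P)$ which is invertible at $\emp$, where $X$ and
$Y$ have cofibrant values. Then $f$ factors, functorially, as a cofibration followed by
a weak equivalence, both invertible at $\emp$.
\end{propn}

\begin{proof}
Put $X_0=X$. Suppose given $X_n\to Y$ satisfying the same hypotheses as $f$. Take the
factorization $UX_n\to Z_n\to UY$ of Lemma~\ref{lem:cyl}, and form the pushout
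\[
X_{n+1}=X_n\amalg_{FUX_n}FZ_n
\]
along the counit. It maps to $Y$ by adjunction. By~\eqref{eq:F} and
Lemma~\ref{lem:free}(a),(b), the map $FUX_n\to FZ_n$ is a cofibration, and it is
invertible at $\emp$. The same is therefore true of $X_n\to X_{n+1}$, so the induction
continues.

By a triangle identity, $UX_n\to UX_{n+1}$ is the composite
\[
UX_n\to Z_n\to UFZ_n\to UX_{n+1}
\]
of maps over $UY$. Lemma~\ref{lem:interleave}, applied at each $S$, shows that
$X\to\colim X_n\to Y$ is a factorization of the required kind. Every step is functorial
in commutative squares.
\end{proof}

\chapter{The Homotopy Theory of Homotopy Algebras}\label{ch:theory}

Taking base objects defines a functor $u\colon\Hty(P)\to\Mi^K$. We show that it is
algebraic in the sense of \textbf{L4}, first constructing its left adjoint and then
dealing with geometric realizations.

\section{Free Homotopy Algebras}

For a family $V\in(\Mc)^K$, let $V^\otimes$ be the monoidal functor on $\B$ with
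$V^\otimes(S)=\bigotimes_{s\in S}V(s)$.

\begin{propn}\label{prop:adj}
The functor $u$ has a left adjoint, given by $\Fr V=F((V^\otimes)^\flat)$. Its unit is
represented by the zigzag
\[
V(k)\xleftarrow{\ \sim\ }(V^\otimes)^\flat(k)\longrightarrow F((V^\otimes)^\flat)(k).
\]
\end{propn}

\begin{proof}
For $A\in\HtyAlg(\Obj)$ with base object $V$, the iterated maps $\xi$ form a natural weak
equivalence $A\to V^\otimes$. So $V\mapsto V^\otimes$ induces an equivalence
$\Mi^K\simeq\Hty(\Obj)$, inverse to taking base objects. It is therefore enough to show
that $A\mapsto F(A^\flat)$ is left adjoint to $U\colon\Hty(P)\to\Hty(\Obj)$.

Call $B\in\HtyAlg(\Obj)$ free if each $B(S)$ is a free $G_S$-object. By~\eqref{eq:F} and
Lemma~\ref{lem:free}, $FB$ then has cofibrant values, and $F$ preserves weak equivalences
between free objects. Also $B(R_1+R_2)\to B(R_1)\otimes B(R_2)$ is a weak equivalence of
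free $(G_{R_1}\times G_{R_2})$-objects. So by~\eqref{eq:split} and
Lemma~\ref{lem:free}(b),(c), $FB$ is a homotopy algebra. Thus $F^\flat A=F(A^\flat)$ defines
a functor $\HtyAlg(\Obj)\to\HtyAlg(P)$ preserving weak equivalences.

Let $\eta$ and $\varepsilon$ be the unit and counit of $F\dashv U$. On the localizations,
define natural transformations
\[
\eta'_A=\eta_{A^\flat}\circ e_A^{-1}\colon A\to UF^\flat A,\qquad
\varepsilon'_X=\varepsilon_X\circ F(e_{UX})\colon F^\flat UX\to X .
\]
Naturality and the triangle identities for $F\dashv U$ give
\[
U\varepsilon'_X\circ\eta'_{UX}\simeq e_{UX}\circ e_{UX}^{-1},\qquad
\varepsilon'_{F^\flat A}\circ F^\flat\eta'_A\simeq F(e_{A^\flat})\circ(F^\flat e_A)^{-1}.
\]
Both are equivalences, the second because $e_{A^\flat}$ is a weak equivalence between free
objects. Now $\eta'$ and $\varepsilon'$ induce maps in both directions between
$\Map(F^\flat A,X)$ and $\Map(A,UX)$. Their two composites are given by composition with the
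equivalences just displayed. Hence both maps are equivalences, and $\eta'$ is the unit of an
adjunction.
\end{proof}

\section{Geometric Realizations}

Proposition~\ref{prop:fact} applies only to maps invertible at $\emp$, whereas $X(\emp)$ may
be any coalgebra weakly equivalent to $I$. We first remove this freedom.

For $X\in\Colax(P)$, let $X_\emp$ be the result of applying $F$ to the colax functor on $\B$
with value $X(\emp)$ at $\emp$ and $0$ elsewhere. Thus
\[
X_\emp(S)=\hP(\emp,S)\otimes X(\emp).
\]
Define $O$, with $O(S)=\hP(\emp,S)$, in the same way from the trivial coalgebra $I$. There are
natural maps $O\leftarrow X_\emp\to X$, the first induced by $\xi_0$. If $\xi_0$ is invertible
then so is the first map, and we obtain the unique map $O\to X$.

Call $X$ \emph{normal} if $\xi_0$ is invertible and $O\to X$ is a cofibration. Let
$\N\subseteq\Colax(P)$ be the full subcategory of normal objects, and $\N_h\subseteq\N$ that of
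normal homotopy algebras. Normal objects have cofibrant values.

\begin{lemma}\label{lem:normal}
The inclusion induces an equivalence $L\N_h\simeq\Hty(P)$.
\end{lemma}

\begin{proof}
Let $X$ be a homotopy algebra. The map $X_\emp\to X$ is invertible at $\emp$, so
Proposition~\ref{prop:fact} factors it as $X_\emp\to X'\to X$. Put
$X''=X'\amalg_{X_\emp}O$. This is normal. The map $X'\to X''$ is pointwise a pushout of a weak
equivalence along a cofibration in $\Mc$. So we have natural weak equivalences
$X\leftarrow X'\to X''$ of homotopy algebras. If $X$ is normal then so is $X'$. Hence
$X\mapsto X''$ induces an inverse equivalence.
\end{proof}

\begin{lemma}\label{lem:cof}
$\N$ is a cofibration category. For each $S$, evaluation at $S$ induces a functor
$\mathrm{ev}_S\colon L\N\to\Mi$ preserving geometric realizations.
\end{lemma}

\begin{proof}
The initial object is $O$. Pushouts along cofibrations and composites of cofibrations are
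formed pointwise, and coproducts are formed pointwise under $O(S)$. These constructions
preserve normality. Every map in $\N$ is invertible at $\emp$, so Proposition~\ref{prop:fact}
supplies factorizations within $\N$. The remaining axioms hold pointwise.

Evaluation is an exact functor $\N\to(O(S)/\M)^c$. By \textbf{L1} and \textbf{L3}, it induces a
colimit-preserving functor $L\N\to O(S)/\Mi$. The forgetful functor $O(S)/\Mi\to\Mi$ preserves
colimits of weakly contractible shape \cite[Proposition~4.4.2.9]{HTT}, and $\Delta^{\op}$ is
weakly contractible.
\end{proof}

\begin{thm}\label{thm:monadic}
For every operad $P$ in $\M$ with cofibrant objects of operations, the functor
$u\colon\Hty(P)\to\Mi^K$ is algebraic, and hence monadic. The monad is given by
\[
(u\,\Fr V)(k)\simeq\coprod_{[S]}\bigl(P(S;k)\otimes V^\otimes(S)\bigr)_{hG_S}.
\]
\end{thm}

\begin{proof}
The left adjoint is given by Proposition~\ref{prop:adj}, and the formula by~\eqref{eq:F} and
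Lemma~\ref{lem:free}(c).

By Lemmas~\ref{lem:full}, \ref{lem:normal} and~\ref{lem:cof}, $\Hty(P)$ is equivalent to the full
subcategory of $L\N$ on which all the natural transformations
\[
\xi_{S,T}\colon\mathrm{ev}_{S+T}\longrightarrow\mathrm{ev}_S\otimes\mathrm{ev}_T
\]
are equivalences. Geometric realizations exist in $L\N$ by \textbf{L1}. The left-hand functor
preserves them by Lemma~\ref{lem:cof}. So does the right-hand one, since $\Delta^{\op}$ is sifted
and $\otimes$ preserves colimits in each variable. Our subcategory is therefore closed under
geometric realizations, and $u$ preserves them.

By \textbf{L2}, every map $X\to Y$ in this subcategory has the form $w^{-1}f$, with
$f\colon X\to Y'$ a map and $w\colon Y\to Y'$ a weak equivalence in $\N_h$. If $u$ inverts it, then
$f$ is a weak equivalence on base objects, and hence a weak equivalence. So $u$ is conservative.
\end{proof}

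\chapter{Comparisons}\label{ch:compare}

Each comparison now follows from \textbf{L4} and a calculation with free algebras. Throughout the
chapter, $V\in(\Mc)^K$ and $A=(V^\otimes)^\flat$. We write $F_P$ for $F$ when the operad needs to be
named.

\section{Change of Operad}

A non-symmetric operad $P$ has a symmetrization $P^\Sigma$, where $P^\Sigma(S;k)$ is the coproduct
of the objects $P(S;k)$ over all orderings of $S$. The two operads have the same strict algebras.
Their homotopy algebras are defined differently, and \cite[\S3.2]{Lei} raises the question of how
they are related.

\begin{thm}\label{thm:change}\mbox{}
\begin{enumerate}
\item[(a)] If $\phi\colon Q\to P$ is a map of $K$-coloured operads and each $Q(S;k)\to P(S;k)$ is a
weak equivalence, then $\phi^*\colon\Hty(P)\to\Hty(Q)$ is an equivalence.
\item[(b)] If $P$ is non-symmetric, then restriction $\Hty(P^\Sigma)\to\Hty(P)$ is an equivalence.
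\end{enumerate}
\end{thm}

\begin{proof}
Both functors commute with $u$, so Theorem~\ref{thm:monadic} and \textbf{L4} apply.

In (a), the map to be tested is $F_QA\to\phi^*F_PA$. At the colour $k$ it is the coproduct of the
maps
\[
\bigl(Q(S;k)\otimes A(S)\bigr)_{G_S}\longrightarrow\bigl(P(S;k)\otimes A(S)\bigr)_{G_S}.
\]
These are weak equivalences by Lemma~\ref{lem:free}(b),(c), since $A(S)$ is free.

In (b), use the same objects $E_T$ in both cases. The symmetric version of $A$ then restricts to
the non-symmetric one, and the map to be tested is, at $k$,
\[
\coprod_{[S]\text{ ordered}}P(S;k)\otimes A(S)\longrightarrow
\coprod_{[S]\text{ unordered}}\bigl(P^\Sigma(S;k)\otimes A(S)\bigr)_{G_S}.
\]
This is an isomorphism, because $G_S$ permutes the orderings of $S$ freely.
\end{proof}

\section{Algebras in an $\infty$-Category}

Let $P$ be a symmetric operad of sets. We may regard $\hP$ as an ordinary symmetric monoidal
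category, the monoidal envelope of $P$. Lurie's $\infty$-category $\Alg_P(\Mi)$ is equivalent to
that of symmetric monoidal functors $\hP\to\Mi$ \cite[\S2.2.4]{HA}. For non-symmetric $P$ we take
$\Alg_P(\Mi)$ to mean $\Alg_{P^\Sigma}(\Mi)$.

We recall two facts from \cite[\S\S3.1.3, 3.2.2, 3.2.3]{HA}. The forgetful functor
$\Alg_P(\Mi)\to\Mi^K$ is algebraic. And if $B\colon\B\to\Mi$ and $Y\colon\hP\to\Mi$ are symmetric
monoidal, then a monoidal transformation $B\to Y|_\B$ exhibits $Y$ as the free algebra on
$(B(k))_{k\in K}$ if and only if each induced map
\begin{equation}\label{eq:lurie}
\colim_{(S,\theta)}B(S)\longrightarrow Y(k)
\end{equation}
is an equivalence. Here the colimit is over the groupoid of pairs with $S\in\B$ and
$\theta\in P(S;k)$.

A colax symmetric monoidal functor $X\colon\hP\to\Mc$ is a lax symmetric monoidal functor between the
opposite categories. Composing with $\gamma^{\op}$ gives a lax symmetric monoidal functor
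$\hP^{\op}\to\Mi^{\op}$, whose structure maps are invertible if $X$ is a homotopy algebra. Taking
opposites again, we obtain a symmetric monoidal structure on $\gamma X$. This construction is
functorial in $X$, inverts weak equivalences, and commutes with restriction to $\B$. It defines
\[
\kappa\colon\Hty(P)\longrightarrow\Alg_P(\Mi).
\]

\begin{thm}\label{thm:main}
Let $\M$ be a symmetric monoidal model category with cofibrant unit, and let $P$ be a coloured
operad of sets, symmetric or not. Then there is an equivalence
\[
\Hty(P)\simeq\Alg_P(\Mi)
\]
over $\Mi^K$. In the symmetric case it is the functor $\kappa$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:change}(b) we may assume that $P$ is symmetric. By Theorem~\ref{thm:monadic},
Proposition~\ref{prop:adj} and \textbf{L4}, it suffices to show that the transformation obtained by
applying $\kappa$ to $A\to UFA$ exhibits $\kappa FA$ as a free algebra. In this case~\eqref{eq:lurie}
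is the canonical map
\[
\coprod_{[S]}\Bigl(\gamma\bigl(P(S;k)\otimes A(S)\bigr)\Bigr)_{hG_S}\longrightarrow
\gamma\Bigl(\coprod_{[S]}\bigl(P(S;k)\otimes A(S)\bigr)_{G_S}\Bigr).
\]
Each $P(S;k)\otimes A(S)$ is a free $G_S$-object, so this is an equivalence by
Lemma~\ref{lem:free}(c) and \textbf{L3}.
\end{proof}

\section{Strict Algebras}

In this section only, assume that $\M$ is combinatorial. A symmetric operad $Q$ is
\emph{admissible} if its strict algebras have a model structure with weak equivalences and
fibrations created in $\M^K$. It is \emph{$\Sigma$-cofibrant} if its unit map is a projective
cofibration of symmetric sequences. In that case each $Q(S;k)$ is a retract of a free $G_S$-object.

Write $\Alg_Q(\M)^c$ for the category of cofibrant strict algebras. We use the following known result
\cite{PS,Hau2}. If $Q$ is admissible and $\Sigma$-cofibrant, then cofibrant algebras are cofibrant in
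$\M^K$, and the forgetful functor $L\Alg_Q(\M)^c\to\Mi^K$ is algebraic. Its left adjoint is induced by
the strict free algebra functor $V\mapsto Q\circ V$.

\begin{thm}\label{thm:strict}
Let $\M$ be combinatorial, and let $Q\to P$ be a weak equivalence of $K$-coloured symmetric operads
with $Q$ admissible and $\Sigma$-cofibrant. Then the functors
\[
L\Alg_Q(\M)^c\xrightarrow{\ B\mapsto B^\otimes\ }\Hty(Q)\longleftarrow\Hty(P)
\]
are equivalences.
\end{thm}

\begin{proof}
The second is an equivalence by Theorem~\ref{thm:change}(a). For the first, apply \textbf{L4}. The map to
be tested is the transpose $F_QA\to(Q\circ V)^\otimes$ of $A\to V^\otimes\to(Q\circ V)^\otimes$. At the
colour $k$ it is the coproduct of the maps
\[
\bigl(Q(S;k)\otimes A(S)\bigr)_{G_S}\longrightarrow\bigl(Q(S;k)\otimes V^\otimes(S)\bigr)_{G_S}.
\]
Both tensor products are retracts of free objects, so Lemma~\ref{lem:free}(c) finishes the proof.
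\end{proof}

\section{Prescribing the Base Object}

An equivalence of homotopy theories determines base objects only up to equivalence. One cannot do better
in general, because unary operations act strictly on the base object \cite[Ch.~6]{Lei}. For operads such
as those of semigroups and Lie algebras, however, the base object can be chosen exactly.

\begin{propn}\label{prop:base}
Let $P$ have one colour, with $P(0)=0$ and $I\to P(1)$ invertible. Let $X$ be a homotopy $P$-algebra, and
let $W$ be a fibrant and cofibrant object equivalent to $X(1)$. Then $X$ is equivalent in $\Hty(P)$ to a
homotopy algebra with base object $W$.
\end{propn}

\begin{proof}
By Lemma~\ref{lem:normal} we may assume that $X$ is normal. The given equivalence is represented by a weak
equivalence $p\colon X(1)\to W$. Put $Y(S)=W$ and $p_S=p$ if $|S|=1$. Otherwise put $Y(S)=X(S)$ and $p_S=1$.

By the hypotheses, the only structure maps out of $X(1)$ are identities and unit isomorphisms. Use the
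corresponding maps for $W$. For $|S|\neq1$, define each structure map out of $Y(S)$ to be that of $X$
followed by the appropriate components of $p$. Then $(p_S)$ commutes with all the structure maps. The axioms
starting at $Y(S)$ follow from those for $X$ when $|S|\neq1$, and are trivial when $|S|=1$. So $Y$ is a colax
functor and $X\to Y$ is a weak equivalence.
\end{proof}

\section{Examples}

Let $\M$ be the category of unbounded chain complexes over a commutative ring, with the projective model
structure. Cofibrant operads in $\M$ are admissible~\cite{BM}, and so is the Barratt--Eccles
operad~\cite{BF}. Theorems~\ref{thm:change} and~\ref{thm:strict} give:

\begin{cor}\label{cor:dg}
Over any commutative ring, homotopy semigroups in $\M$ have the same homotopy theory as non-unital
$A_\infty$-algebras, and homotopy commutative monoids have the same homotopy theory as $E_\infty$-algebras.
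\end{cor}

\begin{enumerate}
\item Over a field, all complexes are fibrant and cofibrant, and quasi-isomorphisms are chain homotopy
equivalences. So we are in the setting of \cite[\S3.5]{Lei}. Corollary~\ref{cor:dg} and homotopy transfer
put an $A_\infty$-structure on the base object of any homotopy semigroup, as conjectured there. Conversely, by
Proposition~\ref{prop:base}, every $A_\infty$-algebra is the base object of a homotopy semigroup which
corresponds to it under the equivalence. For chain homotopy equivalences over an arbitrary ring,
Theorem~\ref{thm:main} gives the comparison with associative algebras in Lurie's sense.

\item The singular cochains of any space, with coefficients in $\mathbb{F}_2$, are modelled as an
$E_\infty$-algebra by a homotopy commutative monoid. Strict commutativity would force $Sq^0$ to vanish in
positive degrees, whereas on the cohomology of a space it is the identity. So Leinster's commutative monoids
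are more general than strict ones even up to equivalence.

\item Regard a graded operad as an operad in $\M$ with zero differential. Over a field of characteristic zero,
Theorem~\ref{thm:strict} identifies the homotopy theories of the homotopy Lie and Gerstenhaber algebras of
\cite[\S4.1]{Lei} with those of $L_\infty$- and $G_\infty$-algebras. Over other rings the same holds with an
admissible $\Sigma$-cofibrant resolution of the operad.

\item In \cite[\S4.1.4]{Lei} it is asked whether a homotopy algebra for a resolution of $P$ is anything more
than a homotopy $P$-algebra. By Theorem~\ref{thm:change}(a), up to equivalence it is not.
\end{enumerate}

\chapter{Final Thoughts}\label{ch:final}

\section*{What Has Been Shown, and What Has Not}

Theorem~\ref{thm:main} places no condition on the operad of sets, and no condition on the symmetric monoidal
model category beyond a cofibrant unit. Some structure on the environment is necessary, since the theorem fails
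under Leinster's axioms alone.

To see this, regard the monoid $(\mathbb{N},+)$ as a one-object symmetric monoidal category, with every map an
equivalence. Its localization is $B\mathbb{Z}$. Let $P$ be the operad for actions of the group $\mathbb{Z}$.
Then $\Alg_P(B\mathbb{Z})=\mathrm{Fun}(B\mathbb{Z},B\mathbb{Z})$ has one component for each integer. But in a
homotopy $P$-algebra the action on the base object is by automorphisms, and $\mathbb{N}$ has no non-trivial
invertible elements. So $\kappa$ reaches only one component.

Three matters are not settled here.
\begin{description}
\item[Other environments] We use the symmetry of $\M$ even for non-symmetric operads, when we tensor colax
functors with $\bJ$. We also need $\otimes$ to preserve colimits, which excludes based spaces with the cartesian
product.
\item[Strict algebras] Theorem~\ref{thm:strict} inherits its extra hypotheses from the rectification result that
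it quotes. Theorems~\ref{thm:monadic}, \ref{thm:change} and~\ref{thm:main} do not need them.
\item[Several operads] We have not treated the homotopy $(P_1,\ldots,P_n)$-algebras of \cite[\S4.2]{Lei}.
\end{description}

\section*{Other Comparisons}

When the tensor product is cartesian, a homotopy algebra is an ordinary diagram satisfying a Segal condition.
Comparisons in that setting go back to Segal~\cite{Seg} and May and Thomason~\cite{MT}. Rigidification theorems
were proved by Badzioch~\cite{Bad} and Bergner~\cite{Ber}, and Haugseng~\cite{Hau1} compares Segal categories
with enriched $\infty$-categories. I claim nothing new for simplicial sets.

The closest non-cartesian results concern \emph{partial algebras}, which are essentially homotopy algebras whose
maps $\xi$ are injective. Kriz and May~\cite{KM} rectify these in simplicial modules. Wilson~\cite{Wil} does so in
flat complexes over a Dedekind ring, when each $P(n)$ is projective over $\Sigma_n$. McClure
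\cite[Remark~9.4]{McC} notes that the argument adapts to turn Leinster's homotopy commutative monoids into
$E_\infty$-algebras. So the passage from homotopy algebras to coherent algebras is not new, and the existence of
$\kappa$ is formal. What we add is the converse and the identification of all mapping spaces, for arbitrary operads
of sets and in every environment of Section~\ref{sec:env}.

Bacard~\cite{Bac} studies Reedy model structures on colax diagrams as a first step towards a homotopy theory of
Leinster's monoids. Such monoids are used by Shoikhet~\cite{Sho}, and their many-object versions by Lowen and
Mertens~\cite{LM}. Richter and Sagave~\cite{RS} give a different strictly commutative model of $E_\infty$-algebras,
using lax functors on finite sets and injections.

Several of our tools have precedents. The monad $UF$ is of the kind used in the bar constructions of
\cite{MT,KM,Wil}. Indexing the factors of $\bE$ by subsets follows Segal's construction of a $\Gamma$-category from
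a symmetric monoidal category. The iteration in Proposition~\ref{prop:fact} is a variant of the small object
argument. Reducing a comparison to free algebras through \textbf{L4} is Lurie's method of proving rectification
theorems~\cite{HA}.

\chapter*{Glossary}
\addcontentsline{toc}{chapter}{Glossary}

\begin{tabbing}
$\Colax(P)$\hspace{3em}\=normal colax functors, normal homotopy algebras\hspace{2em}\=\kill
$\Mc$ \> cofibrant objects of $\M$ \> 1.1\\
$\B$, $G_S$ \> coloured finite sets, automorphisms of $S$ \> 1.2\\
$\Colax(P)$ \> colax monoidal functors $\hP\to\M$ \> 1.2\\
$\HtyAlg(P)$ \> homotopy algebras \> 1.2\\
$F\dashv U$ \> adding and forgetting the operations \> 1.2\\
$\Mi$, $\Hty(P)$ \> localizations of $\Mc$ and $\HtyAlg(P)$ \> 1.3\\
$\bJ$, $\bE$, $A^\flat$ \> cylinder, resolution, $\bE\otimes A$ \> 2.2\\
$\Fr\dashv u$ \> free homotopy algebra, base object \> 3.1\\
$\N$, $\N_h$ \> normal colax functors, normal homotopy algebras \> 3.2\\
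$\kappa$ \> comparison functor \> 4.2
\end{tabbing}

\end{document}
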